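\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\F}{\mathbf F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Independence and clique numbers of xor-powers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G^\ell$ be the $\ell$-th xor-power of a graph $G$. Alon and Lubetzky introduced the limits $x_\alpha(G)=\lim\alpha(G^\ell)^{1/\ell}$ and $x_\omega(G)=\lim\omega(G^\ell)/\ell$, the first being the xor analogue of the Shannon capacity. They conjectured that $x_\alpha(K_n)=\sqrt n$ for $n\ge4$.

We determine both limits for every graph: $x_\alpha(G)$ is the square root of an explicit integer, and $x_\omega(G)$ is a rank over $\F_2$. In particular, for $n\geq 4$, a code of length $\ell$ over $n$ letters with only even distances has at most $n^{\ell/2}$ words, which proves the conjecture.

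Finally, we disprove the conjecture of F\"uredi, Imolay and Schweitzer that the clique number of $KG(n,k)^\ell$ has order $n^{\lfloor\log_2(\ell+1)\rfloor}$ for fixed $\ell$ and large fixed $k$. The true order for $\ell=5,6$ is $n^3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The xor-product}
The \emph{xor-product} $G_1\cdots G_\ell$ of finite simple graphs has vertex set $V(G_1)\times\dots\times V(G_\ell)$. Two vertices $x,y$ are adjacent if $x_iy_i$ is an edge of $G_i$ for an odd number of indices $i$. We write $G^\ell$ when every factor is $G$. Thomason~\cite{T} used this product to find colourings with few monochromatic cliques.

Alon and Lubetzky~\cite{AL1} proved the existence of the limits
$$x_\alpha(G):=\lim_{\ell\to\infty}\alpha(G^\ell)^{1/\ell},\qquad
x_\omega(G):=\lim_{\ell\to\infty}\frac{\omega(G^\ell)}{\ell}.$$
They asked for their values on complete graphs and on random graphs, and whether they can be computed at all. We answer these questions by giving a formula for each limit.

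Throughout, $A$ is the adjacency matrix of $G$ over $\F_2$, and $\log$ is to base $2$.

\subsection{Independent sets}
An independent set in $K_n^\ell$ is a code of length $\ell$ over $n$ letters whose Hamming distances are all even. Writing every letter twice shows that $x_\alpha(K_n)\ge\sqrt n$. Alon and Lubetzky found that $x_\alpha(K_n)=2$ for $n=2,3,4$, and conjectured that $x_\alpha(K_n)=\sqrt n$ for all $n\ge4$; see~\cite[Question 4.1]{AL1} and~\cite{AL2}. Their upper bound was $n/2$, which they later improved to $2\sqrt{n-1}$ by the polynomial method~\cite{AL2}. They also gave eigenvalue bounds for regular graphs.

\begin{Def}
Let $W\subseteq V(G)$. For $u,v\in W$ write $u\sim_W v$ if $A(u,w)+A(v,w)$ has the same value for all $w\in W$. In other words, the neighbourhoods of $u$ and $v$ in $W$ are equal or complementary. Let
$$\beta(G):=\max_{W\subseteq V(G)}\big|\{(u,v)\in W\times W: u\sim_W v\}\big|.$$
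\end{Def}

Since $\sim_W$ is an equivalence relation, we are maximizing the sum of the squares of its class sizes.

\begin{Th}\label{th:alpha}
For any graphs $G_1,\dots,G_\ell$,
\begin{equation}\label{eq:aup}
\alpha(G_1\cdots G_\ell)\le\sqrt{\beta(G_1)\cdots\beta(G_\ell)}.
\end{equation}
In the other direction, every graph $G$ satisfies
\begin{equation}\label{eq:alow}
\alpha(G^\ell)\ge\tfrac12\,\beta(G)^{\lfloor\ell/2\rfloor}.
\end{equation}
Hence $\alpha(G^\ell)=\Theta(\beta(G)^{\ell/2})$ and $x_\alpha(G)=\sqrt{\beta(G)}$.
\end{Th}

In a complete graph, two distinct vertices satisfy $u\sim_W v$ exactly when $W=\{u,v\}$. So $\beta(K_n)=\max\{4,n\}$ for $n\ge2$, and the conjecture follows in a sharp form.

\begin{Cor}
Let $n\ge4$. A code of length $\ell$ over $n$ letters in which all Hamming distances are even has at most $n^{\ell/2}$ words. This is attained for every even $\ell$.
\end{Cor}

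Theorem~\ref{th:alpha} is proved in Section~\ref{sec:alpha}. As in the even town theorem~\cite{B}, an independent set lies in a self-dual binary space. Its dimension alone gives a poor bound, since few of its vectors need represent vertices. We cut the space into layers and apply an entropy inequality to each layer. Self-duality then matches the layers in pairs, and each pair is controlled by $\beta$.

\subsection{Cliques}
The Kneser graph $KG(n,k)$ joins two $k$-subsets of an $n$-set when they are disjoint. Following F\"uredi, Imolay and Schweitzer~\cite{FIS}, put $f_\ell(n,k):=\omega(KG(n,k)^\ell)$. For $KG(n,1)=K_n$ they sharpened a bound from~\cite{AL1} to
\begin{equation}\label{eq:fis1}
(n-2)\ell-1\le f_\ell(n,1)\le(n-1)\ell+1\qquad(\ell\ge3).
\end{equation}
We find the coefficient of $\ell$ for an arbitrary graph.

\begin{Def}
Let $r(G)$ be the rank of the bilinear form $x^{\mathsf T}Ay$ on the space of even weight vectors of $\F_2^{V(G)}$. Equivalently, for any fixed vertex $o$, it is the rank over $\F_2$ of the matrix
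\begin{equation}\label{eq:switch}
A_o(u,v):=A(u,v)+A(u,o)+A(v,o).
\end{equation}
\end{Def}

\begin{Th}\label{th:omega}
For every graph $G$, as $\ell\to\infty$,
$$r(G)\ell-o(\ell)\le\omega(G^\ell)\le r(G)\ell+2.$$
The upper bound holds for all $\ell\geq 1$. In particular, $x_\omega(G)=r(G)$.
\end{Th}

We have $r(K_n)=n-1$ for odd $n$ and $r(K_n)=n-2$ for even $n$. Thus the upper bound in~\eqref{eq:fis1} is asymptotically correct for odd $n$, while for even $n$ the lower bound is within $3$ of the truth. The proof is in Section~\ref{sec:omega}, where we also discuss Kneser graphs and random graphs.

\subsection{Kneser graphs with a large base set}
Now fix $\ell$ and $k$, and let $n\to\infty$. It is shown in~\cite{FIS} that
\begin{equation}\label{eq:fis2}
f_\ell(n,k)=O\big(n^{\lfloor(\ell+1)/2\rfloor}\big),
\end{equation}
and that $f_\ell(n,k)=\Omega(n^{\lfloor\log(\ell+1)\rfloor})$ when $k$ is large enough. The authors conjectured that the latter is the true order of magnitude, as it is for $\ell\le4$. In Section~\ref{sec:kneser} we show that this fails in the first open case, and for every large $\ell$.

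\begin{Th}\label{th:kneser}
For fixed $k\ge8$, both $f_5(n,k)$ and $f_6(n,k)$ are $\Theta(n^3)$. Moreover, if $m\geq1$, $\ell\ge2\cdot5^m$ and $k\ge m(2m+1)$ are fixed, then
\begin{equation}\label{eq:3m}
f_\ell(n,k)=\Omega(n^{3m}).
\end{equation}
\end{Th}

So for large $k$ the exponent is at least $1.29\log\ell-O(1)$. We do not determine it for $\ell\ge7$, and we do not know whether it is $O(\log\ell)$.

\section{Determining the order of magnitude of $\alpha(G^\ell)$}\label{sec:alpha}

\subsection{Lower bound construction}
We prove~\eqref{eq:alow}. Take a set $W$ attaining $\beta(G)$, and let $R$ be the set of the $\beta(G)$ pairs $(u,v)$ with $u\sim_Wv$. For such a pair let $c(u,v)$ be the common value of $A(u,w)+A(v,w)$, $w\in W$. If $(u,v),(u',v')\in R$, then
\begin{align*}
A(u,u')+A(v,v')&=\big(A(u,u')+A(v,u')\big)+\big(A(u',v)+A(v',v)\big)\\
&=c(u,v)+c(u',v').
\end{align*}
View $R^m$ as a set of vertices of $G^{2m}$, and split it into two parts according to the sum of $c$ over the $m$ pairs. By the identity above each part is independent, and one of them has at least $\beta(G)^m/2$ elements. For odd $\ell$ append a constant coordinate. \qed

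\subsection{Two entropy inequalities}
We write $H$ for Shannon entropy. For a subspace $D$ of a direct sum $E_1\oplus\dots\oplus E_\ell$, let $D_i$ be its projection to $E_i$.

The first lemma is known. It is the Brascamp--Lieb inequality over a finite field~\cite{CDKSY}, in the entropy form of Carlen and Cordero-Erausquin~\cite{CC}. We include a proof by the familiar device of adding two copies of an extremizer; compare~\cite{BJ,GN}.

\begin{Lemma}\label{le:BL}
Let $L\subseteq E_1\oplus\dots\oplus E_\ell$ be finite vector spaces over $\F_2$, and let $\theta\ge0$. Suppose that $\dim D\le\theta\sum_i\dim D_i$ for every subspace $D\subseteq L$. Then every random vector $Y=(Y_1,\dots,Y_\ell)$ in $L$ satisfies $H(Y)\le\theta\sum_iH(Y_i)$.
\end{Lemma}

\begin{proof}
The function $\delta(Y):=H(Y)-\theta\sum_iH(Y_i)$ is continuous on the compact set of distributions on $L$. Let $\delta^*$ be its maximum, and among the maximizers choose $Y$ with the largest entropy. Let $Y'$ be an independent copy of $Y$, and put $S:=Y+Y'$. By the chain rule,
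\begin{align*}
2H(Y)&=H(S)+H(Y\mid S),\\
2H(Y_i)&=H(S_i)+H(Y_i\mid S_i)\ge H(S_i)+H(Y_i\mid S).
\end{align*}
Consequently
$$2\delta^*\le\delta(S)+\sum_s\Pr(S=s)\,\delta(Y\mid S=s)\le\delta(S)+\delta^*.$$
So $S$ is also a maximizer, and $H(S)\le H(Y)=H(S\mid Y')$ by the choice of $Y$. Hence $S$ is independent of $Y'$. This means that $Y+y$ has the same distribution for all $y$ in the support of $Y$.

Let $D$ be spanned by the differences of elements of the support. The distribution of $Y$ is invariant under translation by $D$ and is supported on one coset of $D$, so it is uniform on that coset. Then each $Y_i$ is uniform on a coset of $D_i$, and $\delta^*=\dim D-\theta\sum_i\dim D_i\le0$.
\end{proof}

To a graph $G$ with vertex set $V$ we assign the space $E_G:=\F_2^V\oplus\F_2^V$ with the form
$$\ip{(x,x')}{(y,y')}:=x^{\mathsf T}Ay+x^{\mathsf T}y'+y^{\mathsf T}x'.$$
This form is nondegenerate and alternating, i.e., every vector is orthogonal to itself. A vertex $v$ is represented by $\widehat v:=(e_v,0)$, where $e_v$ is the unit vector of $v$. These vectors are distinct, and $\ip{\widehat u}{\widehat v}=A(u,v)$.

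\begin{Lemma}\label{le:local}
Let $T$ be a subspace of $E_G$ with $T\subseteq T^\perp$, and let $Y$ be a random element of $\{\widehat v:v\in V\}$, with any distribution. Then
$$H(Y\mid Y\bmod T)+H(Y\mid Y\bmod T^\perp)\le\log\beta(G).$$
\end{Lemma}

\begin{proof}
Put $Z:=Y\bmod T$ and $Z':=Y\bmod T^\perp$. Here $Z$ is a function of $Y$, and $Z'$ is a function of $Z$. Choose $Y'$ so that, given $Z$, the variables $Y$ and $Y'$ are independent and identically distributed. Then
$$H(Y,Y'\mid Z')=H(Y\mid Z')+H(Y'\mid Y)=H(Y\mid Z')+H(Y\mid Z).$$
Fix a value of $Z'$, and let $W$ consist of the vertices $w$ for which $\widehat w$ lies in this coset of $T^\perp$. Any possible value $(\widehat u,\widehat v)$ of $(Y,Y')$ has $u,v\in W$ and $\widehat u+\widehat v\in T$. For $w,w'\in W$ we have $\widehat w+\widehat{w'}\in T^\perp$, so $\ip{\widehat u+\widehat v}{\widehat w}=\ip{\widehat u+\widehat v}{\widehat{w'}}$. This says that $u\sim_Wv$. Thus, given $Z'$, the pair $(Y,Y')$ takes at most $\beta(G)$ values.
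\end{proof}

\subsection{A self-dual chain of subspaces}
Put $E_i:=E_{G_i}$, and equip $E:=E_1\oplus\dots\oplus E_\ell$ with the sum of the forms. Write $\dim E=2h$. A \emph{box} is a subspace $U=U_1\oplus\dots\oplus U_\ell$ with $U_i\subseteq E_i$. Sums and intersections of boxes are boxes, and so is $U^\perp=U_1^\perp\oplus\dots\oplus U_\ell^\perp$.

Fix a subspace $L\subseteq E$ with $L=L^\perp$, so that $\dim L=h$. We call a box \emph{$\theta$-optimal} if it maximizes
$$\Phi_\theta(U):=\dim(L\cap U)-\theta\dim U$$
among all boxes. The chain below is a filtration of Harder--Narasimhan type~\cite{HN}. The idea of splitting a Brascamp--Lieb inequality along extremal subspaces is standard, see~\cite{BCCT}. What matters here is the symmetry in (i).

\begin{Lemma}\label{le:chain}
There are an even integer $M\geq2$ and boxes $E=U^0\supseteq U^1\supseteq\dots\supseteq U^{M+1}=\{0\}$ such that, for $0\le j\le M$,
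\begin{itemize}
\item[(i)] $U^{M+1-j}=(U^j)^\perp$, and
\item[(ii)] $U^{j+1}$ is $(j/M)$-optimal.
\end{itemize}
\end{Lemma}

\begin{proof}
We begin with two observations. First, suppose that $U$ is $\theta$-optimal, $U'$ is $\theta'$-optimal and $\theta<\theta'$. Since $L\cap(U+U')\supseteq(L\cap U)+(L\cap U')$, we have
$$\Phi_\theta(U+U')+\Phi_{\theta'}(U\cap U')\ge
\Phi_\theta(U)+\Phi_{\theta'}(U')+(\theta'-\theta)\big(\dim U'-\dim(U\cap U')\big).$$
By optimality the last term vanishes, so $U'\subseteq U$.

Second, $L\cap U^\perp=(L+U)^\perp$ has dimension $h-\dim U+\dim(L\cap U)$. Therefore
$$\Phi_{1-\theta}(U^\perp)=\Phi_\theta(U)+(2\theta-1)h,$$
and $U$ is $\theta$-optimal if and only if $U^\perp$ is $(1-\theta)$-optimal.

Let $M:=(2h)!$. For $1\le j\le M$ let $U^j$ be a box that is optimal at the midpoint of the interval $I_j:=[(j-1)/M,j/M]$. For any two boxes, the difference of their $\Phi_\theta$-values has the form $a-b\theta$ with integers $a,b$ and $|b|\le2h$. It can change sign only at a multiple of $1/M$. Hence a box that is optimal at the midpoint of $I_j$ is optimal on all of $I_j$. By the first observation any two such boxes contain each other, so $U^j$ is unique. The same observation gives $U^1\supseteq\dots\supseteq U^M$.

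Set $U^0:=E$ and $U^{M+1}:=\{0\}$. Now (i) follows from uniqueness and the second observation. For $j<M$, (ii) holds because $j/M\in I_{j+1}$. For $j=M$ it holds because $\Phi_1(U)\le0$ for every $U$.
\end{proof}

\subsection{Proof of the upper bound~\eqref{eq:aup}}
Let $\mathcal C$ be an independent set in $G_1\cdots G_\ell$. The vectors $(\widehat x_1,\dots,\widehat x_\ell)$, $x\in\mathcal C$, are pairwise orthogonal, so their span is contained in its own orthogonal complement. Extend the span to a maximal subspace $L$ with this property. Then $L=L^\perp$, since the form is alternating and any vector of $L^\perp$ could be added to $L$. Take the chain of Lemma~\ref{le:chain}.

Fix $0\le j\le M$. We claim that the image $\overline L$ of $L$ in
$$E/U^{j+1}=\bigoplus_iE_i/U_i^{j+1}$$
satisfies the hypothesis of Lemma~\ref{le:BL} with $\theta=j/M$. Indeed, let $D\subseteq\overline L$ be a subspace, and let $U\supseteq U^{j+1}$ be the box which is the preimage of $\bigoplus_iD_i$. The image of $L\cap U$ contains $D$. So (ii) gives
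\begin{align*}
\dim D&\le\dim(L\cap U)-\dim(L\cap U^{j+1})\\
&\le\frac jM\big(\dim U-\dim U^{j+1}\big)=\frac jM\sum_i\dim D_i.
\end{align*}

Let $X=(X_1,\dots,X_\ell)$ be the vector of a uniformly random member of $\mathcal C$. Put $X^j:=X\bmod U^j$, with coordinates $X_i^j=X_i\bmod U_i^j$. Then $X^0$ is constant, $X^{M+1}=X$, and $X^j_i$ is a function of $X^{j+1}_i$. Apply Lemma~\ref{le:BL} to $X^{j+1}$ conditioned on each value of $X^j$, and average. We obtain
$$H(X^{j+1}\mid X^j)\le\frac jM\sum_iH(X_i^{j+1}\mid X^j)\le\frac jM\sum_iH(X_i^{j+1}\mid X_i^j).$$
Sum over $j$, and use the chain rule $\sum_{j=s}^MH(X_i^{j+1}\mid X_i^j)=H(X_i\mid X_i^s)$. This yields
\begin{equation}\label{eq:layers}
\log|\mathcal C|=\sum_{j=0}^MH(X^{j+1}\mid X^j)\le\frac1M\sum_{i=1}^\ell\sum_{s=1}^MH(X_i\mid X_i^s).
\end{equation}

Finally, pair each $s>M/2$ with $M+1-s$. By (i), the subspace $T:=U_i^s$ satisfies $T\subseteq U_i^{M+1-s}=T^\perp$. So Lemma~\ref{le:local} gives
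$$H(X_i\mid X_i^s)+H(X_i\mid X_i^{M+1-s})\le\log\beta(G_i).$$
There are $M/2$ pairs, and~\eqref{eq:layers} becomes $\log|\mathcal C|\le\frac12\sum_i\log\beta(G_i)$. \qed

\section{The asymptotics of $\omega(G^\ell)$}\label{sec:omega}

In this section we prove Theorem~\ref{th:omega}. Write $r:=r(G)$. Let $Q$ be the space of even weight vectors of $\F_2^{V(G)}$, with the form $x^{\mathsf T}Ay$, taken modulo the radical of this form. So $Q$ has dimension $r$ and carries a nondegenerate alternating form $\ip{\cdot}{\cdot}$. On $Q^\ell$ we use the sum of the forms.

\subsection{Algebraic upper bound}
Let $x^0,\dots,x^{N-1}$ be a clique in $G^\ell$. For $1\le a\le N-1$ let $y^a\in Q^\ell$ have $i$-th coordinate $e_{x_i^a}+e_{x_i^0}$. For $a\ne b$,
$$\ip{y^a}{y^b}=\sum_i\big(A(x_i^a,x_i^b)+A(x_i^a,x_i^0)+A(x_i^0,x_i^b)\big)=1+1+1=1.$$
The Gram matrix of these $N-1$ vectors is therefore the identity matrix plus the all-one matrix. Its rank is at least $N-2$ and at most $\dim Q^\ell=r\ell$. \qed

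\subsection{A construction by repeated sums}
For the lower bound we may assume that $r>0$. Call a set $P\subseteq Q$ an \emph{alphabet} if it contains $0$ and spans $Q$. Let $g_P(\ell)$ be the largest number of vectors in $P^\ell$ whose pairwise products all equal $1$. This function is nondecreasing, as we can append zeros. Put
$$\gamma(P):=\liminf_{\ell\to\infty}\frac{g_P(\ell)}\ell.$$
The next lemma shows that an alphabet does as well as the larger alphabet $P+P=\{p+p':p,p'\in P\}$. As in the construction from cores in~\cite{FIS}, we obtain many words by changing a few fixed words in one place each.

\begin{Lemma}\label{le:sum}
Every alphabet $P$ satisfies $\gamma(P)\ge\gamma(P+P)$.
\end{Lemma}

\begin{proof}
Since $P$ spans $Q$, there are $p,q\in P$ with $\ip pq=1$. They provide two auxiliary constructions.
\begin{itemize}
\item[(a)] Every symmetric $m\times m$ matrix $C$ over $\F_2$ with zero diagonal is the Gram matrix of some $y_1,\dots,y_m\in P^{m^2}$. Indeed, for each pair $u<v$ with $C(u,v)=1$ reserve a coordinate in which $y_u$ has $p$ and $y_v$ has $q$. Let all other entries be $0$.
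\item[(b)] For $1\le i\le t$ let $z_i:=(p,\dots,p,q,0,\dots,0)\in P^t$, with $q$ in position $i$. Then $\ip{z_i}{z_j}=1$ whenever $i\ne j$.
\end{itemize}

Fix $s$, let $m:=g_{P+P}(s)$, and take $d_1,\dots,d_m\in(P+P)^s$ with pairwise products $1$. Write $d_u=a_u+b_u$ with $a_u,b_u\in P^s$. For $1\le u\le m$ and $1\le i\le t$ define
$$w_{u,i}:=(b_u,\dots,b_u,a_u,b_u,\dots,b_u)\in P^{st},$$
where $a_u$ is the $i$-th of the $t$ blocks. Thus $w_{u,i}$ is obtained from $(b_u,\dots,b_u)$ by adding $d_u$ to block $i$. With $[\,\cdot\,]$ denoting the indicator of a statement, bilinearity gives
$$\ip{w_{u,i}}{w_{v,j}}=C(u,v)+[i=j][u\ne v],$$
where
$$C(u,v):=t\ip{b_u}{b_v}+\ip{d_u}{b_v}+\ip{b_u}{d_v}.$$
The matrix $C$ is symmetric, has zero diagonal, and does not depend on $i$ or $j$. Take vectors $y_u$ for it as in (a), and consider the $mt$ words $(w_{u,i},y_u,z_i)$. The product of the words indexed by $(u,i)$ and $(v,j)$ is
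$$[i=j][u\ne v]+[i\ne j],$$
which equals $1$ whenever $(u,i)\ne(v,j)$. Hence
$$g_P\big((s+1)t+m^2\big)\ge mt\qquad\text{for all }t\ge1.$$
Letting $t\to\infty$ and using monotonicity, we get $\gamma(P)\ge g_{P+P}(s)/(s+1)$. Now let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:omega}]
An alphabet contains $0$ and a basis of $Q$, so after replacing $P$ by $P+P$ at most $r$ times we reach $Q$. By Lemma~\ref{le:sum}, $\gamma(P)\ge\gamma(Q)$ for every alphabet $P$.

The space $Q^\ell$ has a symplectic basis $p_1,q_1,\dots,p_h,q_h$, where $2h=r\ell$. That is, $\ip{p_i}{q_i}=1$ and all other pairs of basis vectors are orthogonal. The $2h$ vectors
$$p_i+\sum_{j<i}(p_j+q_j),\qquad q_i+\sum_{j<i}(p_j+q_j)\qquad(1\le i\le h)$$
have pairwise products $1$; this is the usual Jordan--Wigner construction. So $\gamma(Q)\ge r$.

It remains to return to $G$. Fix a vertex $o$, and let $P$ be the image in $Q$ of $\{e_v+e_o:v\in V(G)\}$. This is an alphabet, and the product of the elements belonging to $u$ and $v$ is $A_o(u,v)$. So there are $g_P(\ell)$ vertices of $G^\ell$ such that any two of them satisfy
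$$\sum_iA(x_i,y_i)=1+\sigma(x)+\sigma(y),\qquad\text{where }\sigma(x):=\sum_iA(x_i,o).$$
As $r>0$, the graph has an edge $v_0v_1$. Append the coordinate $v_{\sigma(x)}$ to each $x$. This adds $\sigma(x)+\sigma(y)$ to the sum above, so we obtain a clique. Therefore $\omega(G^{\ell+1})\ge g_P(\ell)\ge r\ell-o(\ell)$.
\end{proof}

\subsection{Remarks}
\emph{Kneser graphs.} Let $n\ge2k$. By Wilson's formula for the ranks of inclusion matrices~\cite{W}, the adjacency matrix of $KG(n,k)$ has binary rank
$$\rho=\sum\left(\binom ni-\binom n{i-1}\right),$$
where the sum is over those $0\le i\le k$ for which $\binom{n-k-i}{k-i}$ is odd. Restricting an alternating form to a hyperplane lowers its rank by $0$ or $2$. So the limit $\lim_{\ell\to\infty} f_\ell(n,k)/\ell=r(KG(n,k))$ is $\rho$ or $\rho-2$.

\smallskip
\emph{Products.} A product of independent sets is independent. Together with Theorem~\ref{th:alpha}, this shows that $x_\alpha(G_1\cdot G_2)=x_\alpha(G_1)\,x_\alpha(G_2)$ for all graphs.

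\smallskip
\emph{Random graphs.} Let $G=G(n,1/2)$. Outside the row and column of $o$, the matrix~\eqref{eq:switch} is a uniformly random alternating matrix of order $n-1$. Each nonzero vector lies in its kernel with probability $2^{-(n-2)}$, so the expected size of the kernel is less than $3$. By Jensen's inequality, the expectation of $x_\omega(G)$ lies between $n-3$ and $n-1$.

Also, $x_\alpha(G)=\sqrt n$ with probability tending to $1$. To see this, consider a set $W$ and pick a representative of each class of $\sim_W$. Let $u_1,\dots,u_d$ be the remaining vertices of $W$, with representatives $v_1,\dots,v_d$. Then
$$A(u_i,u_j)=A(v_i,u_j)+A(u_i,v_j)+A(v_i,v_j)\qquad(i<j).$$
For a fixed choice of these vertices, the equations hold with probability $2^{-\binom d2}$. A union bound over at most $n^{2d}$ choices with $d=\lceil5\log n\rceil$ shows that, with high probability, $d=O(\log n)$ for every $W$. By Chernoff's bound we may also assume that, for all $u\ne v$, the function $w\mapsto A(u,w)+A(v,w)$ takes each value at most $0.6n$ times. So either $d=0$, and there are $|W|\le n$ related pairs, or there are at most $|W|+d(d+1)\le0.6n+O(\log^2n)$ of them. Since always $\beta(G)\geq n$, we get $\beta(G)=n$.

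\section{Kneser graphs with a large base set}\label{sec:kneser}

In this section we prove Theorem~\ref{th:kneser}. Note that $f_\ell(n,k)$ is nondecreasing in $\ell$, since a constant coordinate can be appended to a clique.

\subsection{Cliques from sets of vectors}
The construction in~\cite{FIS} is essentially the special case of the next lemma in which the sets $B_i$ are all the nonempty subsets of a basis. We gain by using linearly dependent vectors.

\begin{Lemma}\label{le:vectors}
Let $p$ be a prime, and let $B_1,\dots,B_\ell\subseteq\F_p^t$ be nonempty sets of size at most $k$. Suppose that every subspace $W\ne\F_p^t$ is disjoint from $B_i$ for an odd number of indices $i$. Then $f_\ell(n,k)\ge(n/(pk))^t$ for all $n\ge pk$.
\end{Lemma}

\begin{proof}
Choose $d\ge1$ with $n/(pk)<p^d\le n/k$, and regard $[k]\times\F_p^d$ as a part of the base set of $KG(n,k)$. List the elements of $B_i$ as $b_{i,1},\dots,b_{i,k}$, with repetitions if necessary. To each linear map $\varphi:\F_p^t\to\F_p^d$ assign the vertex of $KG(n,k)^\ell$ whose $i$-th coordinate is the $k$-set
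$$\{(j,\varphi(b_{i,j})):1\le j\le k\}.$$
For $\varphi\ne\psi$, the $i$-th coordinates are disjoint exactly when $B_i$ misses the proper subspace $\ker(\varphi-\psi)$. This happens for an odd number of $i$, so we have a clique of size $p^{dt}$.
\end{proof}

\subsection{Construction for five factors}
Let $B_5\subseteq\F_3^3$ consist of the eight vectors $(1,x)$ with $x\in\F_3^2\setminus\{0\}$; they form the M\"obius--Kantor configuration. Let $B_1,\dots,B_4$ be the four pairs $\{(1,x),(1,-x)\}$. For a proper subspace $W$, the set $X:=\{x:(1,x)\in W\}$ is empty, a point, or a line of the affine plane $\F_3^2$. There are three cases.
\begin{itemize}
\item If $X\subseteq\{0\}$, then $W$ misses all five sets.
\item If $X$ is a nonzero point or a line through $0$, then $W$ meets $B_5$ and exactly one pair. So it misses three sets.
\item If $X$ is a line avoiding $0$, then no two of its three points are opposite. So $W$ meets $B_5$ and three pairs, and it misses one set.
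\end{itemize}
Lemma~\ref{le:vectors} gives $f_6(n,k)\ge f_5(n,k)\ge(n/(3k))^3$ for $k\ge8$ and $n\ge3k$. The matching upper bounds are~\eqref{eq:fis2}. \qed

\subsection{Construction showing the lower bound~\eqref{eq:3m}}
Take a prime $p\ge2m+1$, and write $\F_p^{3m}=V_1\oplus\dots\oplus V_m$ with $V_i=\F_p^3$. For $1\le c\le2m+1$ let $v_{i,c}$ be the vector $(1,c,c^2)$ of $V_i$. For fixed $i$, any three of these vectors span $V_i$. For every nonempty $S\subseteq[m]$ and every nonempty $C\subseteq[2|S|+1]$ define
$$B_{S,C}:=\{v_{i,c}:i\in S,\ c\in C\}.$$
Each set has at most $m(2m+1)$ elements, and the number of sets is less than
$$\sum_{s=0}^m\binom ms2^{2s+1}=2\cdot5^m.$$

Let $W$ be a proper subspace. Then $I:=\{i:V_i\not\subseteq W\}$ is nonempty. If $S\not\subseteq I$, then $W$ meets every $B_{S,C}$. If $S\subseteq I$, then $W$ contains at most two of the vectors $v_{i,c}$ for each $i\in S$. Hence
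$$C_0:=\{c\in[2|S|+1]:v_{i,c}\notin W\text{ for all }i\in S\}$$
is nonempty. The set $B_{S,C}$ misses $W$ exactly when $C\subseteq C_0$, and there are $2^{|C_0|}-1$ such sets $C$.

So each of the $2^{|I|}-1$ nonempty subsets of $I$ contributes an odd number of sets missing $W$, and the total is odd. Lemma~\ref{le:vectors} with $t=3m$ completes the proof. \qed

\end{document}
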